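# Ground states of the NLS with a point interaction: the complete stability diagram in the plane, and non-uniqueness in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing nonlinear Schrödinger equation with a point interaction. In the plane we determine the orbital stability of the ground state for every power, coupling and frequency. For subcritical and critical powers, the energy minimizer of given mass is unique and every ground state is stable. For supercritical powers the mass has exactly one turning point, and the ground state is stable precisely below it. In three dimensions we prove uniqueness and stability for coupling $\alpha\le0$. For $\alpha>0$ the expected uniqueness theorem is false: for powers close to the quadratic one, neither action ground states nor energy ground states are always unique, and there are unstable mass-subcritical action ground states.

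## 1. Introduction

### 1.1 Setting

Let $d=2$ and $p>1$, or $d=3$ and $1<p<2$. We consider
$$i\psi_t=H_\alpha\psi-|\psi|^{p-1}\psi\quad\text{on }\mathbb R^d,\tag{1.1}$$
where $H_\alpha$, $\alpha\in\mathbb R$, is the Laplacian with a point interaction at the origin. The exponent called $p$ in [1, 2] is our $p+1$.

Let $G_\lambda$ be the Green function of $-\Delta+\lambda$. The energy space is $X=H^1\oplus\mathbb CG_\lambda$. For $f=g+qG_\lambda$,
$$\langle (H_\alpha+\lambda)f,f\rangle=\|\nabla g\|_2^2+\lambda\|g\|_2^2+(\alpha+\Theta_\lambda)|q|^2 .$$
Here $\Theta_\lambda=\frac1{2\pi}(\gamma+\log\frac{\sqrt\lambda}2)$ if $d=2$, with $\gamma$ Euler's constant, and $\Theta_\lambda=\frac{\sqrt\lambda}{4\pi}$ if $d=3$. Put $\omega_0=-\inf\sigma(H_\alpha)$. Then $\omega_0=4e^{-4\pi\alpha-2\gamma}$ if $d=2$, and $\omega_0=(4\pi\min\{\alpha,0\})^2$ if $d=3$. The energy and the action are
$$E(f)=\tfrac12\langle H_\alpha f,f\rangle-\tfrac1{p+1}\|f\|_{p+1}^{p+1},\qquad S_\omega(f)=E(f)+\tfrac\omega2\|f\|_2^2 .$$
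Standing waves $e^{i\omega t}\phi$ correspond to solutions $\phi\in X$ of
$$H_\alpha\phi+\omega\phi=|\phi|^{p-1}\phi .\tag{1.2}$$

An *energy ground state* minimizes $E$ at fixed mass $\|f\|_2^2=\mu$. An *action ground state* minimizes $S_\omega$ on the Nehari manifold $\mathcal N_\omega=\{f\ne0:S_\omega'(f)f=0\}$. We call $\phi$ *stable* if solutions of (1.1) starting sufficiently close to $\phi$ in $X$ are global and stay in any prescribed neighbourhood of $\{e^{i\vartheta}\phi\}$. Otherwise $\phi$ is *unstable*.

We use the following known facts.

* **(F1)** For $\omega>\omega_0$, action ground states exist, solve (1.2), and are positive and radial up to a phase [1, 2, 8].
* **(F2)** If $p<3$, energy ground states exist for every $\mu>0$. Each is an action ground state for some $\omega>\omega_0$ [1, 2].
* **(F3)** Each datum in $X$ gives a unique maximal solution of (1.1) in $C_tX\cap C^1_tX^*$. It conserves mass and energy, and is global if it stays bounded in $X$. See [8, Prop. 1.1 and App. B], and [9, §1] for $d=3$. This is used only in the dynamical statements.
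* **(F4)** The equation $-\Delta Q+Q=Q^p$ has exactly one positive radial solution $Q\in H^1(\mathbb R^d)$ [12].

### 1.2 Previous results

Adami, Boni, Carlone and Tentarelli [1] proved that the *set* of planar energy ground states is stable. They raised the problem of uniqueness at fixed mass, and hence of the stability of a single ground state.

Fukaya, Georgiev and Ikeda [8] treated the two ends of the frequency range for $d=2$. Action ground states are stable for $\omega$ near $\omega_0$. For large $\omega$ they are stable if $p\le3$ and unstable if $p>3$. Finco and Noja [6] proved instability by blow-up for $p>3$ and large $\omega$. Fukaya [7] proved that for $d=2$ and each $\omega>\omega_0$ the positive radial solution $\phi_\omega$ is unique and nondegenerate. To my knowledge, uniqueness at fixed mass and stability at intermediate frequencies have remained open. A complete diagram was known on the line, where the profiles are explicit [10].

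For $d=3$, Boni, Noja and Scandone [3] record that even uniqueness at fixed frequency is unknown. They expect that, as in the plane, every positive singular solution is the unique positive action ground state for its value of $\alpha$.

### 1.3 New results

When the positive radial solution $\phi_\omega$ is unique, write $M(\omega)=\|\phi_\omega\|_2^2$.

**Theorem 1.** *Let $d=2$ and $\alpha\in\mathbb R$.*

*(a) If $1<p\le3$, then $M'>0$ on $(\omega_0,\infty)$ and every $\phi_\omega$ is stable. The range of $M$ is $(0,\infty)$ for $p<3$ and $(0,\|Q\|_2^2)$ for $p=3$. Up to a phase, $\phi_\omega$ is the unique energy ground state of mass $M(\omega)$.*

*(b) If $p>3$, then $M$ has exactly one critical point $\omega_*$, and $M''(\omega_*)<0$. The ground state $\phi_\omega$ is stable for $\omega_0<\omega<\omega_*$ and unstable for $\omega\ge\omega_*$. The ratio $\omega_*/\omega_0$ depends only on $p$.*

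**Theorem 2.** *Let $d=3$ and $1<p<2$.*

*(a) If $\alpha\le0$, then (1.2) has exactly one positive radial solution $\phi_\omega$ for each $\omega>\omega_0$. Moreover $M'>0$, the range of $M$ is $(0,\infty)$, and $\phi_\omega$ is stable. Up to a phase, it is the unique energy ground state of its mass.*

*(b) If $\alpha>0$ and $p\le8/7$, the positive radial solution is unique for each $\omega>0$.*

*(c) There is $p_0<2$ such that for all $p\in(p_0,2)$ and all $\alpha>0$:*

* *for an open interval of frequencies, (1.2) has at least three positive radial solutions;*
* *for some frequency there are two distinct positive action ground states;*
* *for some mass there are two distinct positive energy ground states.*

*(d) Fix $\alpha>0$ and $0<\omega<(4\pi\alpha)^2$. For $p$ close enough to $2$, the action ground state is unique up to a phase and is unstable.*

Part (c) disproves the expectation from [3] quoted above. The powers in (c) and (d) lie below the mass-critical power $7/3$. We do not determine the optimal exponents in (b) and (c).

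The proofs start from the fact that, after scaling, all positive radial solutions lie on one curve, parametrized by their amplitude at infinity. We study the logarithmic derivative $z$ of the solution along this curve. In the plane, $M'$ and $M''$ have exact expressions involving $z(0)$ and one cubic integral of $z$. The key step is an explicit bound on the negative part of $z$ (Lemma 4). It forces $M''<0$ at every critical point of $M$.

## 2. The curve of positive solutions

Throughout, put
$$n=p-1,\qquad k=\frac2{p-1}.$$
Let $K=K_0$ and $I=I_0$ (modified Bessel functions) if $d=2$. Let $K=e^{-r}/r$ and $I=\sinh r/r$ if $d=3$. Then $\tau=I/K$ satisfies $\tau(0)=0$ and $\tau'=1/(r^{d-1}K^2)$.

Testing (1.2) with $H^1$ and with $G_\omega$ shows that, for positive $\phi$, it is equivalent to
$$\phi=qG_\omega+G_\omega*\phi^p,\qquad(\alpha+\Theta_\omega)q=\int G_\omega\phi^p .$$
For $\phi(x)=\omega^{1/n}u(\sqrt\omega|x|)$ this becomes
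$$u=aK+G_1*u^p,\qquad a(\beta-\beta_0)=\int_0^\infty Ku^p\,r^{d-1}dr,\tag{2.1}$$
where $a>0$ and
$$\beta=2\pi\alpha+\tfrac12\log\omega,\quad\beta_0=\log2-\gamma\quad(d=2);\qquad\quad \beta=\frac{4\pi\alpha}{\sqrt\omega},\quad\beta_0=-1\quad(d=3).\tag{2.2}$$
In particular,
$$u''+\tfrac{d-1}ru'-u+u^p=0\qquad(r>0).\tag{2.3}$$
We write
$$V=u^{n},\qquad dm=u^2r^{d-1}dr,\qquad m=\int_0^\infty dm,\qquad F(u)=\frac{u^{p+1}}{p+1}-\frac{u^2}2 .$$
The mass of $\phi$ is $|\mathbb S^{d-1}|\,\omega^{k-d/2}m$.

**Lemma 3.** *The positive radial solutions $u\in X$ of (2.1), with $\beta$ free, form a smooth curve parametrized by $c=\lim_{r\to\infty}u/K\in(0,c_*)$. As $c\to0$, we have $\beta\to\beta_0$ and $m\to0$. As $c\to c_*$, we have $\beta\to\infty$ and $u\to Q$ in $L^2$. Each solution satisfies $u'<0$.*

*Proof.* For $c>0$ consider
$$y(r)=1-c^n\int_r^\infty(\tau(s)-\tau(r))\,K(s)^{p+1}y_+(s)^p\,s^{d-1}ds.\tag{2.4}$$
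The kernel is bounded by $IK^ps^{d-1}\in L^1(0,\infty)$. Solutions satisfy $y\le1$, and $y_+^p$ is Lipschitz on $(-\infty,1]$. So this Volterra equation has a unique solution $y\in C[0,\infty]$, which depends continuously on $(c^n,p)$ and is strictly increasing in $r$. By the implicit function theorem, $y$ is smooth in $c^n\geq 0$ as long as $y(0)>0$. All of this also holds for $d=3$, $p=2$, which we use in Section 4.

The function $u=cKy$ solves (2.3) wherever it is positive. Conversely, let $u$ be a positive solution of (2.3) on $(R,\infty)$ that tends to zero. It decays exponentially by comparison, so $V$ is integrable at infinity. Standard linear asymptotics give $u/K\to c>0$, and integrating twice gives (2.4) on $(R,\infty)$.

Put $Y=cy$ and $a=Y(0)$, and suppose $a\ge0$. Then
$$Y_\tau(r)=\int_r^\infty Ku^ps^{d-1}ds .$$
For our range of $p$ this is continuous up to $r=0$. Hence
$$u=aK+Y_\tau(0)+o(1),\qquad r^{d-1}u'\to-a\qquad(r\to0).\tag{2.5}$$
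The function $u-aK-G_1*u^p$ is a bounded, decaying solution of $(-\Delta+1)f=0$ away from the origin, so it vanishes. Thus $a>0$ gives exactly the solutions of (2.1), and $a=0$ gives exactly $u=Q$.

By (F4), the continuous function $a(c)$ has exactly one zero $c_*$. It is positive for small $c$. It is negative for some $c$, for the following reason. Minimization in $H^1_{0,\rm rad}(\{|x|>1\})$, which embeds compactly in $L^{p+1}$, gives a positive decaying solution on $(1,\infty)$ with $u(1)=0$. For this solution $y(0)<y(1)=0$. Therefore $\{a>0\}=(0,c_*)$. The limits at the two ends follow from (2.1) and the continuity of $y$.

Finally, $\frac12u'^2+F(u)$ decreases to $0$ and is positive. At a critical point of $u$ we would have $F(u)>0$, hence $u>1$ and $u''<0$. Since $u'<0$ near $0$, there is no first critical point. ∎

We now linearize along the curve. Define
$$\mathcal Lf=\frac{(\Delta-1+pV)(uf)}u=\frac{(r^{d-1}u^2f')'}{r^{d-1}u^2}+nVf,\qquad z=\frac{\partial_cu}u,\qquad W=r^{d-1}u^2z' .$$
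Then $\mathcal Lz=0$, $z\in C[0,\infty]$ and $z(\infty)>0$. Since $W=Y\,\partial_cY_\tau-Y_\tau\,\partial_cY$ and $Y_\tau(0)=a(\beta-\beta_0)$, we have
$$W(r)=n\int_r^\infty Vz\,dm,\qquad W(0)=a^2\beta'(c).\tag{2.6}$$
We repeatedly use Green's formula
$$\int_{A}^{B}z\,\mathcal Lf\,dm=\Big[r^{d-1}u^2zf'-fW\Big]_{A}^{B}.\tag{2.7}$$
In every application the terms at infinity vanish, because $u$ and $W$ decay exponentially and $u'/u\to-1$. If $z$ has a zero in $(0,\infty)$, we denote the largest one by $r_1$. Then $W>0$ on $[r_1,\infty)$, and
$$f(r_1)W(r_1)=\int_{r_1}^\infty z\,\mathcal Lf\,dm.\tag{2.8}$$

## 3. The mass curve in the plane

Let $d=2$, and put
$$\theta=-\frac{ru'}u>0,\qquad\varepsilon=\frac2{p+3},\qquad N=\frac{(p+1)(p+3)}4 .$$
From (2.3) and (2.5),
$$r\theta'=\theta^2+r^2(V-1),\qquad \theta(0+)=0,\qquad \lim_{r\to0}ru^2\theta'=a^2.\tag{3.1}$$
We have $\mathcal L1=nV$. Differentiating $ru^2\theta'=(ru')^2+r^2u^2(V-1)$ gives
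$$\mathcal L\theta=2(V-1),\qquad\text{hence}\qquad\mathcal L(k-\theta)=2.\tag{3.2}$$
The product rule gives
$$\mathcal L(r^{-j}f)=r^{-j}\big[\mathcal Lf-2jf'/r+j(j+2\theta)f/r^2\big].$$
Using (3.1), (3.2) and $(n+4)\varepsilon=2$, we obtain
$$\mathcal L\Big(\frac\theta r\Big)=\frac\theta{r^3}>0,\qquad\mathcal L\big(r^{-2\varepsilon}(\theta-\varepsilon)\big)=-r^{-2\varepsilon}\Big(2-4\varepsilon+\frac{4\varepsilon^3}{r^2}\Big)<0.\tag{3.3}$$

### 3.1 The negative part of $z$

**Lemma 4.** *We have $W>0$ on $[0,\infty)$. If $z$ vanishes at $r_1>0$, then*
$$n\int_0^{r_1}V|z|\,dm\le N\big(\varepsilon W(0)+a^2z(0)\big).\tag{3.4}$$

The proof combines three classical devices. Step 1 uses the weight of the generalized Pohozaev identity [15]. Step 2 is a linearized form of the Peletier–Serrin separation lemma [14]. Step 3 uses Kwong's comparison function [12].

*Proof.* If $z$ has no zero in $(0,\infty)$, then $W>0$ by (2.6). Otherwise let $r_1$ be its largest zero, and put $\theta_1=\theta(r_1)$.

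*Step 1: $\theta_1<\varepsilon$.* Apply (2.8) to $f=r^{-2\varepsilon}(\theta-\varepsilon)$ and use (3.3).

*Step 2: $V(r_1)>(p+1)/2$.* Let $\sigma=rz/\theta=-uz/u'$. For $r\ge r_1$, formula (2.7) on $(r,\infty)$ with $f=\theta/r$ gives
$$ru^2(\theta/r)^2\sigma'(r)=\int_r^\infty z\,\mathcal Lf\,dm>0 .$$
So $\sigma(r_1)=0$ and $(r\sigma)'>0$ on $(r_1,\infty)$. By (2.8) with $f=\theta$,
$$0<\theta_1W(r_1)=2\int_{r_1}^\infty(V-1)z\,dm=-2\int_{r_1}^\infty (F(u))'\,r\sigma\,dr=2\int_{r_1}^\infty F(u)\,(r\sigma)'\,dr .$$
Hence $F(u)>0$ somewhere in $(r_1,\infty)$. This means $V>(p+1)/2$ there, and $V$ is decreasing.

*Step 3.* Let $f=\theta-\theta_1$. On $(0,r_1)$ we have $V>(p+1)/2>1$. So $\theta'>0$ by (3.1), and $f<0$ there. By Steps 1 and 2,
$$\mathcal Lf=V\Big(2-\frac2V-n\theta_1\Big)\ge nV\Big(\frac2{p+1}-\frac2{p+3}\Big)=\frac{nV}N\qquad\text{on }(0,r_1).$$
The function $z$ is negative just to the left of $r_1$. Suppose it has another zero in $(0,r_1)$, and let $r_2$ be the largest one. Then $W(r_2)\le0$, and (2.7) gives the contradiction
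$$0>\int_{r_2}^{r_1}z\,\mathcal Lf\,dm=f(r_2)W(r_2)\ge0 .$$
So $z<0$ on $(0,r_1)$. Now (2.7) on $(0,r_1)$ and (3.1) give
$$\theta_1W(0)+a^2z(0)=\int_0^{r_1}|z|\,\mathcal Lf\,dm\ge\frac nN\int_0^{r_1}V|z|\,dm>0 .$$
Since $z(0)\le0$, it follows that $W(0)>0$. Then (3.4) follows from $\theta_1<\varepsilon$. Finally, $W$ increases on $(0,r_1)$, so it is positive everywhere. ∎

By (2.6) and Lemma 3, $c\mapsto\beta$ is a diffeomorphism onto $(\beta_0,\infty)$. This recovers the uniqueness theorem of [7].

For the rest of this section we use $\beta$ as the parameter and put $z=u_\beta/u$. This multiplies $z$ and $W$ by a positive number. Then
$$W(0)=n\int_0^\infty Vz\,dm=a^2,\qquad z_0:=z(0)=\frac{a_\beta}a,\tag{3.5}$$
and $z$ is strictly increasing in $r$. If $z_0=-\zeta<0$, Lemma 4 gives
$$0<\zeta<\varepsilon,\qquad n\int_{\{z<0\}}V|z|\,dm\le Na^2(\varepsilon-\zeta).\tag{3.6}$$

### 3.2 Three identities

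**Lemma 5.** *Let $T=\frac n{a^2}\int_0^\infty Vz^3dm$. Then*
$$m=\frac{a^2}2+\frac2{p+1}\int_0^\infty V\,dm,\qquad m_\beta=a^2(k+z_0),\qquad\frac{a_{\beta\beta}}a=2z_0^2-pT .$$

*Proof.* For the first identity, integrate $\big((ru')^2+2r^2F(u)\big)'=4rF(u)$ over $(0,\infty)$.

For the second, (3.2) gives $m_\beta=2\int z\,dm=\int z\,\mathcal L(k-\theta)\,dm$. By (2.7), (3.1) and (3.5), this equals $a^2z_0+ka^2$.

For the third, let $\chi=u_{\beta\beta}/u$. Differentiating (2.3) twice in $\beta$ gives $\mathcal L\chi=-pnVz^2$. Also $\chi(0)=a_{\beta\beta}/a$, and
$$ru^2\chi'=r(uu'_{\beta\beta}-u'u_{\beta\beta})=\partial_\beta W,$$
which equals $2a^2z_0$ at $r=0$. So (2.7) gives $-pa^2T=aa_{\beta\beta}-2a^2z_0^2$. ∎

### 3.3 The critical points of the mass

**Proposition 6.** *If $p\le3$, then $M'>0$. If $p>3$, then $M$ has exactly one critical point, and it is a nondegenerate maximum.*

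*Proof.* Since $M=2\pi\omega^{k-1}m$, (2.2) gives
$$\omega M'(\omega)=2\pi\omega^{k-1}\Phi(\beta),\qquad\Phi=\tfrac12m_\beta-(1-k)m .$$
By (3.6), $z_0>-\varepsilon>-k$, so $m_\beta>0$. If $p\le3$, then $k\ge1$ and therefore $\Phi>0$.

Let $p>3$, so that $0<k<1$. By Lemma 5, $\Phi=\frac12(ka^2+aa_\beta)-(1-k)m$, and
$$\frac{\Phi_\beta}{a^2}=\frac32z_0^2+(2k-1)z_0-k(1-k)-\frac p2T.\tag{3.7}$$
We show that $\Phi=0$ implies $\Phi_\beta<0$.

*Case 1: $z_0\ge0$.* By (3.5), $na^{-2}Vz\,dm$ is a probability measure. Since $z>z_0$, we get $T\ge z_0^2$. The equation $\Phi=0$ gives
$$(1-k)m=\int z\,dm>z_0m,$$
so $z_0<1-k$. Therefore
$$\frac{\Phi_\beta}{a^2}\le\frac{3-p}2z_0^2+(2k-1)z_0-k(1-k)\le kz_0-k(1-k)<0 .$$

*Case 2: $z_0=-\zeta<0$.* By Lemma 5, $m>a^2/2$. So $\Phi=0$ gives
$$(1-k)m=\tfrac12a^2(k-\zeta)<km .$$
Thus $k>1/2$, that is, $p<5$. On $\{z<0\}$ we have $|z|\le\zeta$, so (3.6) gives $T\ge-N\zeta^2(\varepsilon-\zeta)$. By (3.7),
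$$\frac{\Phi_\beta}{a^2\zeta}\le\Big[\frac32\zeta+\frac p2N\zeta(\varepsilon-\zeta)\Big]-\Big[2k-1+\frac{k(1-k)}\zeta\Big].$$
Since $\zeta<\varepsilon$ and $\zeta(\varepsilon-\zeta)\le\varepsilon^2/4$, the first bracket is at most
$$\frac3{p+3}+\frac{p(p+1)}{8(p+3)}=1-\frac{p(7-p)}{8(p+3)}<1 .$$
Since $k/\zeta>k/\varepsilon=\frac{p+3}{p-1}>2$, the second bracket exceeds $2k-1+2(1-k)=1$. So $\Phi_\beta<0$ in this case too.

Hence $M''<0$ at every critical point of $M$, and there is at most one such point. By Lemma 3, $M\to0$ at both ends of $(\omega_0,\infty)$, so there is exactly one. ∎

Lemma 3 also gives $M(\omega_0+)=0$ and $M(\omega)\sim\|Q\|_2^2\,\omega^{k-1}$ as $\omega\to\infty$. This yields the ranges in Theorem 1(a). For $p>3$, the zero $\beta_*$ of $\Phi$ depends only on $p$, and $\omega_*/\omega_0=e^{2(\beta_*-\beta_0)}$.

## 4. Three dimensions

Let $d=3$, $U=ru$ and $h=U'/U$. Then $dm=U^2dr$, $V=r^{-n}U^n$, and
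$$U''=(1-V)U,\qquad U(0)=a,\qquad U'(0)=\beta a .$$
It follows that
$$h'=1-V-h^2,\qquad\mathcal Lh=\frac{nV}r .$$

The quantity $\frac12U'^2-\frac12U^2+\frac1{p+1}r^{-n}U^{p+1}$ decreases strictly to $0$. So at a critical point of $U$ in $(0,\infty)$ we have $V>(p+1)/2$ and $U''<0$. Also $U''<0$ near $0$. There are therefore two possibilities.

* If $\beta\le0$, then $U'<0$ on $(0,\infty)$.
* If $\beta>0$, then $U$ has exactly one critical point $R$. It is a maximum, and $V(R)>(p+1)/2$.

If $z$ has a zero in $(0,\infty)$, then (2.8) with $f=h$ gives
$$U'(r_1)>0.\tag{4.1}$$

### 4.1 The case $\alpha\le0$

If $\beta(c)\le0$, then $z>0$ on $(0,\infty)$ by (4.1). Hence $\beta'(c)>0$ and $m'(c)>0$. It follows that $\{\beta\le0\}$ is an interval $(0,c_0]$, on which $\beta$ increases from $-1$ to $0$. This proves uniqueness for $\alpha\le0$.

Moreover $M=4\pi\omega^{k-3/2}m$ with $k>2$, and $\beta=4\pi\alpha/\sqrt\omega$ is nondecreasing in $\omega$. So $M'>0$, and the range of $M$ is $(0,\infty)$.

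### 4.2 Proof of Theorem 2(b)

It suffices to show that $W(0)>0$ whenever $\beta>0$ and $n\le1/7$. Suppose not. Then $z$ has a largest zero $r_1$, with $r_1<R$ by (4.1), and $W$ vanishes at some $r_2\in[0,r_1)$. Integration by parts gives
$$\mathcal D:=\int_{r_2}^{r_1}z'^2dm=n\int_{r_2}^{r_1}Vz^2dm>0 .$$

Put $\kappa=\sqrt{V(R)-1}$. Since $V(R)>(p+1)/2$, we have $nV(R)<(n+2)\kappa^2$. On $(0,R)$,
$$h>0,\qquad h'\le-\kappa^2-h^2,\qquad V\le V(R)(R/r)^n .$$
Integrating the inequality for $h'$ gives $\kappa R<\pi/2$ and $h\ge\kappa\tan(\kappa(R-r))$.

The function $\eta=\kappa^2/h$ satisfies $\eta'+2h\eta-\eta^2\ge3\kappa^2$. Expanding $\int_{r_2}^{r_1}(z'+\eta z)^2dm\ge0$ and integrating by parts, we obtain
$$3\kappa^2\int_{r_2}^{r_1}z^2dm\le\mathcal D .$$
For $r\in(r_2,r_1)$, Cauchy–Schwarz and the lower bound on $h$ give
$$U(r)^2z(r)^2\le\mathcal D\int_r^R\frac{U(r)^2}{U(s)^2}ds\le\mathcal D\int_r^R\frac{\cos^2(\kappa(R-r))}{\cos^2(\kappa(R-s))}ds\le\frac{\mathcal D}{2\kappa}.$$
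Since $\int_0^R((R/r)^n-1)\,dr=\frac{nR}{1-n}$, these bounds imply
$$\mathcal D\le nV(R)\Big(\frac{\mathcal D}{3\kappa^2}+\frac{nR}{1-n}\,\frac{\mathcal D}{2\kappa}\Big)\le(n+2)\Big(\frac13+\frac{\pi n}{4(1-n)}\Big)\mathcal D\le\frac{15(8+\pi)}{168}\,\mathcal D .$$
The last constant is less than $1$, a contradiction. ∎

### 4.3 Proof of Theorem 2(c)

Let $\alpha>0$. The positive radial solutions of (1.2), over all $\omega>0$, correspond bijectively to $c\in J:=(c_0,c_*)=\{\beta>0\}$. Their frequency and mass are
$$\omega(c)=\Big(\frac{4\pi\alpha}{\beta(c)}\Big)^2,\qquad\mu(c)=4\pi\Big(\frac{4\pi\alpha}{\beta(c)}\Big)^{2k-3}m(c).$$
Both tend to $\infty$ as $c\downarrow c_0$, and to $0$ as $c\uparrow c_*$.

*Step 1: for $p$ near $2$, neither function is monotone.* Equation (2.4) defines $a(c,p)=cy(0)$ and $U=ce^{-r}y$ continuously up to $p=2$. By (2.1),
$$\beta+1=\frac1a\int_0^\infty e^{-r}U^p\,r^{1-p}dr.\tag{4.2}$$
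As $p\uparrow2$, the measures $(2-p)e^{-r}r^{1-p}dr$ converge weakly to the unit mass at $0$, and $U$ converges uniformly. Hence
$$(2-p)\,\beta(c,p)\to a(c',2)\qquad\text{as }p\uparrow2,\ c\to c',\quad\text{provided }a(c',2)>0.\tag{4.3}$$

The function $a(\cdot,2)$ is positive for small $c$. By the exterior Dirichlet solution used in Lemma 3, it is negative at some $\bar c$. Let $c_\sharp$ be its first positive zero. As $c\uparrow c_\sharp$, $a(c,2)\to0$, while $m(c,2)$ has a positive limit. So we can fix $0<c_1<c_2<c_\sharp$ with
$$a(c_1,2)>a(c_2,2),\qquad\frac{m(c_1,2)}{a(c_1,2)}<\frac{m(c_2,2)}{a(c_2,2)} .$$
As $p\uparrow2$ we have $2k-3\to1$. By (4.3), there is $p_0<2$, independent of $\alpha$, such that for $p\in(p_0,2)$
$$c_1,c_2\in J,\qquad\omega(c_1)<\omega(c_2),\qquad\mu(c_1)<\mu(c_2).$$
Every frequency in $(\omega(c_1),\omega(c_2))$ is then attained in each of the intervals $(c_0,c_1)$, $(c_1,c_2)$ and $(c_2,c_*)$. This gives three solutions. In the same way, $\mu(\cdot)$ is not injective.

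*Step 2: ground states.* We treat both minimization problems at once. Let $\Lambda$ be $\omega(\cdot)$ or $\mu(\cdot)$. Let $\mathcal G\subset J$ be the set of parameters that give action ground states or energy ground states, respectively. The map $\Lambda:J\to(0,\infty)$ is continuous and proper. By (F1) and (F2), $\Lambda(\mathcal G)=(0,\infty)$.

The minimal value is upper semicontinuous in the frequency, or the mass. Indeed, it is an infimum of continuous functions, obtained by multiplying each fixed $f\ne0$ by the positive constant that fits the constraint. Action and energy are continuous in $c$, so $\mathcal G$ is closed in $J$.

Suppose that the positive ground state were always unique. Then $\Lambda:\mathcal G\to(0,\infty)$ would be a proper continuous bijection, hence a homeomorphism. So $\mathcal G$ would be an interval. It would approach both ends of $J$, since $\Lambda$ takes arbitrarily small and large values on it. Thus $\mathcal G=J$, and $\Lambda$ would be injective on $J$. This contradicts Step 1. ∎

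### 4.4 Negative slope

Fix $b=4\pi\alpha/\sqrt\omega>1$. Let $p\uparrow2$, and let $c$ be any parameter with $\beta(c,p)=b$. We claim that $c\to0$.

Since $a(\bar c,p)<0$ for $p$ near $2$, we have $c<\bar c$. Suppose $c\to c'>0$ along a sequence. If $a(c',2)>0$, then $\beta\to\infty$ by (4.3). If $a(c',2)=0$, then $\beta\to\infty$ by (4.2) and Fatou's lemma. Both contradict $\beta=b$, which proves the claim.

By (2.4) and Gronwall's inequality, $\partial y/\partial(c^n)$ stays bounded. So $y\to1$ and $c\,\partial_cu/u\to1$ uniformly in $r$. For $p$ near $2$ we therefore have $z>0$ and $\beta'(c)>0$ at every solution of $\beta(c)=b$. Hence this solution is unique, and by (F1) it is the action ground state.

Now normalize $z=u_\beta/u$. Then $z=z(0)(1+o(1))$ uniformly, and $n\int Vz\,dm=a^2$. Since $u=aK(1+o(1))$ uniformly, (2.1) gives
$$\int V\,dm=a^2(1+b)(1+o(1)).$$
So $z\to1/(1+b)$ uniformly, and $m_\beta/m\to2/(1+b)$. Along the local branch of solutions,
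$$\frac{\omega M'(\omega)}{M(\omega)}=k-\frac32-\frac b2\,\frac{m_\beta}m\;\longrightarrow\;\frac12-\frac b{1+b}<0.\tag{4.4}$$

## 5. From the mass curve to minimizers and dynamics

### 5.1 Stability and instability

Write $(f,g)=\operatorname{Re}\int f\bar g$. The next proposition is the slope criterion of [11], together with a degenerate case in the spirit of [4, 13]. We give a direct proof because our profiles are singular.

**Proposition 7.** *Let $\phi$ be a positive action ground state at frequency $\omega$, whose parameter $c$ satisfies $\beta'(c)\ne0$. Let $M(\nu)$ be the mass along the local branch $\phi_\nu$ through $\phi$.*

*(i) If $M'(\omega)>0$, then $\phi$ is stable.*

*(ii) If $M'(\omega)<0$, then $\phi$ is unstable.*

*(iii) If $d=2$, $p>3$ and $M'(\omega)=0\ne M''(\omega)$, then $\phi$ is unstable.*

*Proof.* Let $L=S_\omega''(\phi)$, $\mu=\|\phi\|_2^2$ and $P=\int\phi^{p+1}$.

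*Step 1: $\ker L=\mathbb R\,i\phi$.* Rescale to $\omega=1$, and let $H$ be the rescaled point interaction. On real and imaginary parts, $L$ acts as $L_+=H+1-pV$ and $L_-=H+1-V$.

In each angular sector, the solutions of the associated ODE that are square integrable at infinity form a line. So a radial null vector of $L_-$ is a multiple of $u$, and a radial null vector of $L_+$ is a multiple of $\partial_cu$. If $L_+\partial_cu=0$, testing with $G_1$ gives
$$a'(c)(\beta-\beta_0)=\int_0^\infty K\,pV\,\partial_cu\;r^{d-1}dr .$$
Comparing with the derivative of (2.1) gives $a\beta'(c)=0$, which is excluded.

In the sectors of degree $\ell\ge1$, $H$ is the free Laplacian. The positive function $-u'$ solves the equation for $L_+$ with $\ell=1$ on $(0,\infty)$, so $L_+\ge0$ in that sector. There is no null vector, because $u'\notin L^2$ by (2.5). The forms of $L_+$ for $\ell\ge2$, and of $L_-$ for $\ell\ge1$, are strictly larger. This proves the claim.

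The operator $L:X\to X^*$ is a compact perturbation of the coercive operator $H_\alpha+\omega$. The branch $\phi_\nu$ is continuous in $X$ by (2.1). By the implicit function theorem on real functions it is $C^1$. If $p>3$, then $E\in C^3(X)$ and the branch is $C^2$. With $v=\partial_\nu\phi_\nu|_{\nu=\omega}$, we have
$$Lv=-\phi,\qquad L\phi=-n\phi^p,\qquad n(v,\phi^p)=\mu .$$

*Step 2: splitting.* By minimality, $L\ge0$ on $\{f:(f,\phi^p)=0\}$, the tangent space of $\mathcal N_\omega$. If $\langle Lf,f\rangle=0$ for such an $f$, then $Lf$ is a multiple of $\phi^p$. Pairing with $\phi$ shows that $Lf=0$. By Step 1 and compactness, $L$ is therefore coercive on
$$X_+=\{f:(f,\phi^p)=(f,i\phi)=0\}.$$
Put
$$Z=\{f:(f,\phi)=(f,i\phi)=0\},\qquad Z_+=Z\cap X_+,\qquad\rho=\frac{M'(\omega)}{2\mu},\qquad\xi=v-\rho\phi\in Z,$$
and let $B=n(\xi,\phi^p)=\mu-n\rho P$.

The vector $f=v-\frac\mu{nP}\phi$ lies in $X_+$, and it is nonzero because $Lf\neq0$. Since $\langle Lf,f\rangle=\frac\mu{nP}B$, we get $B>0$. Using $L\xi=-\phi+n\rho\phi^p$, we conclude that
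$$Z=\mathbb R\xi\oplus Z_+,\qquad\langle L\xi,Z_+\rangle=0,\qquad\langle L\xi,\xi\rangle=\rho B.\tag{5.1}$$

*Step 3: coordinates.* A function $f$ of mass $\mu$ near the orbit of $\phi$ can be written as $e^{i\vartheta}\Psi(g)$, where
$$\vartheta=\arg\int f\phi,\qquad g\in Z,\qquad\Psi(g)=\sqrt{1-\|g\|_2^2/\mu}\;\phi+g .$$
The norm $\|g\|_X$ is comparable to the distance from $f$ to the orbit. Let
$$\mathcal H(g)=E(\Psi(g))-E(\phi)=S_\omega(\Psi(g))-S_\omega(\phi).$$
Then $\mathcal H(0)=0$, $\mathcal H'(0)=0$ and $\mathcal H''(0)=L|_Z$.

If $\rho>0$, then (5.1) gives $\mathcal H(g)\ge C^{-1}\|g\|_X^2$ near $0$. Apply this to $\sqrt\mu\,\psi(t)/\|\psi(t)\|_2$. As long as $\psi(t)$ stays near the orbit, the conservation laws show that this function has energy $E(\phi)+O(\|\psi(0)-\phi\|_X)$. A continuity argument proves (i).

Now let $\psi=e^{i\vartheta}\Psi(g)$ be a solution of mass $\mu$ near the orbit. Then $i\Psi_t-\dot\vartheta\Psi=E'(\Psi)$ in $X^*$. Pair this with $\Psi'(g)\xi$, which is orthogonal to $\Psi$ and equals $\xi$ plus a real multiple of $\phi$. Since $(i\Psi,\phi)\equiv0$, we obtain
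$$\frac d{dt}(ig,\xi)=\mathcal H'(g)\xi.\tag{5.2}$$

*Step 4: instability.* We claim that in cases (ii) and (iii) the set $\{\mathcal H<0\}$ accumulates at $0$, and that for small $g$
$$\mathcal H(g)<0\quad\Longrightarrow\quad|\mathcal H'(g)\xi|\ge C^{-1}|\mathcal H(g)|.\tag{5.3}$$
Write $g=\lambda\xi+\eta$ with $\eta\in Z_+$, and note that $|\mathcal H(g)|\le C\|g\|_X^2$.

In case (ii), $\mathcal H(\lambda\xi)<0$ for small $\lambda\neq0$. By (5.1), $\mathcal H(g)<0$ forces $\|\eta\|_X\le C|\lambda|$. Then $\mathcal H'(g)\xi=\rho B\lambda+o(|\lambda|)$, which gives (5.3).

In case (iii), $\xi=v$ and $\mathcal H''(0)\xi=0$. We first compute $b_3=\mathcal H'''(0)[\xi,\xi,\xi]$. Let $s=\nu-\omega$, and write
$$\sqrt{\mu/M(\nu)}\,\phi_\nu=\Psi(g_s).$$
Then $g_s=s\xi+O(s^2)$, so $\mathcal H(g_s)=b_3s^3/6+o(s^3)$.

On the other hand, let $D(\nu)=S_\nu(\phi_\nu)$, so that $D'=M/2$. Since $\Psi(g_s)-\phi_\nu=O(s^2)$ and $S_\nu'(\phi_\nu)=0$,
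$$\mathcal H(g_s)=D(\nu)-D(\omega)-sD'(\omega)+O(s^4)=\tfrac1{12}M''(\omega)s^3+o(s^3).$$
Hence $b_3=M''(\omega)/2\ne0$, and $\mathcal H$ takes negative values arbitrarily close to $0$.

Since $\mathcal H(g)=\frac12\langle L\eta,\eta\rangle+O(\|g\|_X^3)$, the inequality $\mathcal H(g)<0$ forces $\|\eta\|_X^2\le C|\lambda|^3$. Then $\mathcal H'(g)\xi=\frac12b_3\lambda^2+o(\lambda^2)$, which again gives (5.3).

Finally, take data $\Psi(g)$ arbitrarily close to $\phi$ with $\mathcal H(g)=-\delta<0$. If $\phi$ were stable, $g(t)$ would stay small for all time, with $\mathcal H(g(t))=-\delta$. By (5.2) and (5.3), the bounded function $(ig,\xi)$ would have a continuous derivative of modulus at least $\delta/C$. This is impossible. ∎

We proved $\beta'(c)>0$ in each of the cases needed. So Propositions 6 and 7, Section 4.1 and (4.4) give all the stability and instability statements in Theorems 1 and 2.

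### 5.2 Uniqueness at fixed mass

It remains to identify the energy ground states in Theorems 1(a) and 2(a). We use the action–energy duality of [5].

Let $D(\nu)=S_\nu(\phi_\nu)$ for $\nu>\omega_0$, and $D(\nu)=0$ for $\nu\le\omega_0$. Then $D$ is $C^1$ and convex on $\mathbb R$. It is strictly convex on $(\omega_0,\infty)$, because $D'=M/2$ there. Moreover $S_\nu\ge D(\nu)$ on $\mathcal N_\nu$ for every real $\nu$. For $\nu>\omega_0$ this follows from (F1) and uniqueness. For $\nu\le\omega_0$ it holds because $S_\nu(f)=\frac{p-1}{2(p+1)}\|f\|_{p+1}^{p+1}$ on $\mathcal N_\nu$.

Let $f\in X$ have mass $\mu=M(\omega)$. There is exactly one $\nu\in\mathbb R$ with $f\in\mathcal N_\nu$. Since $D'(\omega)=\mu/2$,
$$E(f)=S_\nu(f)-\tfrac12\nu\mu\ge D(\nu)-\tfrac12\nu\mu\ge D(\omega)-\tfrac12\omega\mu=E(\phi_\omega).$$
Equality forces $\nu=\omega$ and forces $f$ to be an action ground state. Hence $f=e^{i\vartheta}\phi_\omega$. This completes the proofs of Theorems 1 and 2. ∎
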